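\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\let\rho\varrho
\def\HRT{\textsc{hrt}}
\def\PDE{\textsc{pde}}
\def\ORPA{\textsc{orpa}}
\def\PY{\textsc{py}}
\def\tphi{\tilde\phi}
\def\uF{\underline F}

\begin{document}

\title{The Hierarchical Reference Theory for square wells of arbitrary range:\\
solvability, convergent numerics and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on the Hierarchical Reference Theory has found the critical point of the square well fluid out of reach for most ranges $\lambda<2$. This has been ascribed in part to extremely rapid oscillations of the true solution. We analyze the sharp cut-off equation rigorously, for a Percus-Yevick reference system on an interval of positive densities. Imposing the core condition exactly is shown to reverse the sign of the diffusion coefficient on infinitely many intervals of the cut-off $Q$. Without the core condition we prove the following for every $\lambda>1$. The equation has a unique solution at every temperature. The solution does not oscillate as $Q\to0$, and it grows like $1/Q$, with an explicit profile, in the two-phase region. An implicit scheme is solvable for all step sizes and yields the free energy with error $O(\Delta\rho+\sqrt{\Delta Q})$, even where the compressibility is infinite. Finally, a critical point exists.
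\end{abstract}

\maketitle

\section{Introduction}

Few theories of the liquid state are both microscopic and usable at a liquid-vapor critical point. The \emph{Hierarchical Reference Theory} (\HRT) of Parola and Reatto \cite{review,review2} is one of them. It switches on the Fourier components of the attraction in order of decreasing wavenumber, down to a cut-off $Q$. With a closure for the direct correlation function this gives a partial differential equation (\PDE) in $Q$ and the density $\rho$. Non-classical exponents and flat isotherms appear as $Q\to0$.

A demanding test is the square well fluid. With the core diameter and the well depth as units, its potential is
\[
v(r)=+\infty\quad(r<1),\qquad v(r)=-1\quad(1<r<\lambda),\qquad v(r)=0\quad(r>\lambda).
\]
Reiner and Kahl \cite{RK} studied $1<\lambda\le3.6$ numerically and could not reach the critical temperature for most $\lambda<2$. They identified two obstacles. One is the closure, with its approximate treatment of the core condition. The other is stiffness: their auxiliary function $f$, essentially the logarithm of the compressibility, was argued to oscillate on a $Q$-scale of order $e^{-f}$, so that no practical discretization could be trusted. Two later papers \cite{R1,R2} examined the \PDE\ without core condition and again decided, on indirect numerical evidence, in favor of such oscillations.

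Other work points the opposite way. Formal asymptotics \cite{PPR} and computations for the related local potential approximation \cite{BL,Caillol} suggest that $f$ grows regularly, like $1/Q$. Flows of this type are now commonly solved as nonlinear diffusion or Hamilton-Jacobi equations \cite{Koe,ISW,HJ}. We know of no proof that settles the matter, nor of an error bound valid in the two-phase region. Square wells add a difficulty of their own, because the \PDE\ degenerates at every zero of the potential's Fourier transform.

In the present contribution we treat the \PDE\ of refs.~\onlinecite{R1,R2} for all $\lambda>1$ and all temperatures. We prove that it is uniquely solvable (Theorem~\ref{th:exist}), that the oscillations do not occur (Theorem~\ref{th:small}), that a simple scheme converges on every isotherm (Theorem~\ref{th:error}), and that there is a critical point (Theorem~\ref{th:crit}). Thus stiffness places no restriction on $\lambda$. We also show that an exact core condition destroys the parabolic character of the equation (Proposition~\ref{pr:core}).

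Section~\ref{sec:theory} sets out the equations and section~\ref{sec:num} the scheme. In section~\ref{sec:app} we recall the known results for square wells and then take up the core condition, solvability, the region of large $f$, the discretization error and the critical point. Section~\ref{sec:end} states what remains open.

\section{The Theory}
\label{sec:theory}

Densities range over $I=[\rho_{\min},\rho_{\max}]$ with $0<\rho_{\min}<\rho_{\max}<6/\pi$. Primes denote derivatives with respect to $\rho$, and subscripts such as $Q$ or $\tau$ denote partial derivatives. As in ref.~\onlinecite{RK} the well is continued as a constant into the core. At inverse temperature $\beta$ the attraction then enters through
\[
\tphi(k)=\phi_0\,u(k),\qquad \phi_0=\tfrac{4\pi}{3}\beta\lambda^3,\qquad u(k)=U(\lambda k),\qquad U(x)=3\,\frac{\sin x-x\cos x}{x^3}.
\]
The positive zeros $Q_1<Q_2<\dots$ of $u$ are simple.

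Let $a(Q,\rho)$ be $\beta$ times the modified free energy per volume. Let $\tilde{\mathcal C}(k)$ be the modified direct correlation function and $-R(k,\rho)$ that of the hard spheres, both including the ideal gas term. The evolution equation, the compressibility sum rule and the closure read \cite{review,RK}
\begin{equation}\label{eq:hrt}
\begin{gathered}
a_Q=\frac{Q^2}{4\pi^2}F,\qquad F=\ln\Big(1-\frac{\tphi(Q)}{\tilde{\mathcal C}(Q)}\Big),\qquad \tilde{\mathcal C}(0)=-a'',\\
\tilde{\mathcal C}(k)=-R(k,\rho)+\tphi(k)+\gamma_0\,u(k)+\tilde{\mathcal G}(k).
\end{gathered}
\end{equation}
The function $\mathcal G$ vanishes outside the core and serves to impose the core condition. Except in sub-section~\ref{sec:core} we put $\mathcal G=0$.

The flow starts at a cut-off $Q_\infty$ from the mean field free energy, $a''=R(0,\rho)-\phi_0$. We take $Q_\infty$ to be one of the $Q_j$, as large as desired. Define
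\[
b=a-a(Q_\infty,\cdot),\qquad \gamma=-b'',\qquad \tau=\frac{Q_\infty^3-Q^3}{12\pi^2}.
\]
The sum rule gives $\gamma_0=\gamma$. With $R$, $u$ and $\tphi$ evaluated at $k=Q$, eqs.~(\ref{eq:hrt}) become
\begin{equation}\label{eq:pde}
b_\tau=-F,\qquad \gamma_\tau=F'',\qquad F=H(Q,\rho,\gamma)=\ln\frac{D+\tphi}{D},\qquad D=R-u\,(\phi_0+\gamma).
\end{equation}
We call $(Q,\rho,\gamma)$ \emph{admissible} if $D>0$ and $D+\tphi>0$. The auxiliary function of ref.~\onlinecite{RK} is $f=(H-\xi)/u^2$, where $\xi=\tphi/R$. It is smooth on the whole admissible set, zeros of $u$ included, and
\begin{equation}\label{eq:mono}
H_\gamma=u^2f_\gamma,\qquad f_\gamma=\frac{\phi_0}{D\,(D+\tphi)}>0 .
\end{equation}

The customary boundary condition is that of the optimized random-phase approximation (\ORPA): $\gamma=0$, or $F=-\ln(1-\xi)$. It loses its meaning when $\xi$ reaches $1$, which always happens at low temperature. We therefore fix $\xi_*\in[\frac12,1)$ and a smooth increasing function $\Phi$ on $\mathbb R$ with
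\[
\Phi(\xi)=-\ln(1-\xi)\quad\text{for }\xi\le\xi_*,\qquad \Phi(\xi)\ge\xi\quad\text{for all }\xi .
\]
Any smooth convex continuation will do. We impose
\begin{equation}\label{eq:bc}
F=\Phi(\xi)\quad\text{at both ends of }I,\qquad \gamma=0\quad\text{at }Q=Q_\infty .
\end{equation}
This is the \ORPA\ condition wherever $\xi\le\xi_*$, in particular near each zero of $u$ and wherever $u<0$. A \emph{solution} is a continuous admissible $\gamma$ on $(0,Q_\infty]\times I$ that obeys (\ref{eq:bc}), and that is smooth and obeys (\ref{eq:pde}) wherever $u\ne0$.

Between the zeros of $u$ it is useful to take $G=|F|$ as the unknown, an idea going back to ref.~\onlinecite{Tau}. Put
\[
Z=\frac Ru,\qquad P(G)=\frac{\phi_0}{e^G-1},\qquad m(G)=-\Big(\frac{dP}{dG}\Big)^{-1}=\frac{4\sinh^2(G/2)}{\phi_0},\qquad p=P(G).
\]
Then $|u|\,p=\min(D,D+\tphi)$. Explicitly, $p=Z-\phi_0-\gamma$ if $u>0$ and $p=|Z|+\gamma$ if $u<0$. In both cases
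\begin{equation}\label{eq:G}
p_\tau=|Z|_\tau-G'',\qquad G_\tau=m(G)\,(G''-|Z|_\tau).
\end{equation}
For $Q<Q_1$ we have $F>0$ and
\begin{equation}\label{eq:F}
F_\tau=m(F)\,(F''+S),\qquad S=-Z_\tau=\frac{4\pi^2Z_Q}{Q^2},\qquad a''=p-Z(Q,\rho)+Z(0,\rho).
\end{equation}

We describe the hard spheres in the Percus-Yevick (\PY) approximation, for which $R$ is smooth and positive when $\eta=\pi\rho/6\in(0,1)$ \cite{PY}. Here $R=1/\rho-\tilde c$, where $c$ vanishes for $r>1$ and
\[
-c(r)=\frac{(1+2\eta)^2(1+\eta r^3/2)-6\eta(1+\eta/2)^2r}{(1-\eta)^4}\qquad(r<1).
\]
The slope of the numerator is at most $-\frac92\eta(1-\eta^2)$, and $-c(1-)>0$. Hence $-c$ is a positive superposition of indicator functions of balls of radii $s\le1$, and $Z-1/(\rho u)$ is a positive superposition of the ratios $U(sQ)/U(\lambda Q)$. The product formula $u=\prod_j(1-Q^2/Q_j^2)$ shows that these ratios increase on $(0,Q_1)$. It also gives $-u_Q/u\ge2Q\sum_jQ_j^{-2}=\lambda^2Q/5$. Consequently
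\begin{equation}\label{eq:PY}
S\ge\frac{4\alpha}{u\,Q}\ge\frac{4\alpha}{Q}\quad\text{for }0<Q<Q_1,\qquad \alpha=\frac{\pi^2\lambda^2}{5\rho_{\max}} .
\end{equation}
This holds however narrow the well is.

Theorems~\ref{th:exist} to \ref{th:error} use only the following properties of the reference system:
\begin{equation}\label{eq:hyp}
R\ \text{is smooth and positive on }[0,Q_\infty]\times I,\qquad Z_Q(0,\rho)=0<Z_{QQ}(0,\rho).
\end{equation}
A core function $\mathcal G$ prescribed in advance merely replaces $R$ by $R-\tilde{\mathcal G}(Q)+u\,\tilde{\mathcal G}(0)$. At fixed temperature these three theorems therefore cover such a correction too, provided (\ref{eq:hyp}) is preserved.

\section{Numerical procedure}
\label{sec:num}

We use an equispaced grid $\rho_i$ of spacing $\Delta\rho$ on $I$, and cut-offs $q_n=Q_\infty-n\Delta Q$ for $n=0,\dots,N$, with $q_N=\Delta Q$. Let $\tau_n=\tau(q_n)$ and $\Delta\tau_n=\tau_n-\tau_{n-1}$. At interior grid points write
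\[
\delta^2y_i=\frac{y_{i+1}-2y_i+y_{i-1}}{\Delta\rho^2},\qquad
\bar y_i=\int_{-1}^{1}(1-|t|)\,y(\rho_i+t\Delta\rho)\,dt .
\]
Note that $\delta^2y_i=\overline{y''}_i$ holds exactly. The approximation $B^n_i$ to $b(q_n,\rho_i)$ is defined by $B^0=0$ and
\begin{equation}\label{eq:scheme}
B_i^n=B_i^{n-1}-\Delta\tau_nF_i^n,\qquad
F_i^n=\ln\frac{D_i^n+\tphi(q_n)}{D_i^n},\qquad
D_i^n=\bar R_i(q_n)-u(q_n)\,(\phi_0-\delta^2B_i^n).
\end{equation}
Both $D^n_i$ and $D^n_i+\tphi$ are required to be positive. At the two end points $F^n_i$ is taken from (\ref{eq:bc}) instead. The scheme is fully implicit, and it uses the average $\bar R_i$ in place of $R(q_n,\rho_i)$. The averaging keeps the exact solution admissible on the grid even where $D$ is exponentially small.

\begin{lemma}\label{le:step}
For all step sizes, each step of (\ref{eq:scheme}) has exactly one solution.
\end{lemma}

\begin{proof}
If $u(q_n)=0$, then $F_i^n=0$ at the interior points. Otherwise the step is equivalent to
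\[
P(G_i)+\Delta\tau_n\,\delta^2G_i=y_i,\qquad G_i=|F^n_i|>0,
\]
with given end values. Here $y_i=\bar Z_i-\phi_0+\delta^2B_i^{n-1}$ if $u>0$, and $y_i=|\bar Z_i|-\delta^2B_i^{n-1}$ if $u<0$. These are the stationarity conditions of
\[
\frac{\Delta\tau_n}{2\Delta\rho^2}\sum_i(G_{i+1}-G_i)^2+\sum_{i\ \rm interior}\big[y_iG_i-\phi_0\ln(1-e^{-G_i})\big].
\]
This function is strictly convex, and it tends to $+\infty$ when some $G_i$ tends to $0$ or $\infty$. It therefore has exactly one stationary point.
\end{proof}

Each step is thus a convex minimization with tridiagonal Hessian, in which $G$ is exponentiated only as $e^{-G}$. The two failure modes reported in ref.~\onlinecite{R2}, overflow of $e^f$ and a negative argument of the logarithm, are absent.

\section{Application to square wells}
\label{sec:app}

Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise they may depend on $\lambda$, $\beta$, $I$, $Q_\infty$ and $\Phi$, but not on $Q$ or on the step sizes.

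\subsection{Earlier results}

With seven basis functions for $\mathcal G$, and isolated cases apart, ref.~\onlinecite{RK} reached a critical point only for $1.06\le\lambda\le1.24$, $1.45\le\lambda\le1.53$ and $\lambda\ge1.939$. For $\lambda=1.5$, $2$ and $3$ its table~III lists critical temperatures $0.985$, $2.915$ and $9.868$. With $\mathcal G=0$ the same table has $1.209$, $2.661$ and $9.891$. The latter are within one per cent of the most precise simulation values collected there, $1.218$, $2.682$ and $9.87$. Although those calculations used another hard sphere approximation and $\rho_{\min}=0$, they indicate that the closure with $\mathcal G=0$ is of quantitative interest.

The core condition has since been imposed exactly in a smooth cut-off version of \HRT, which relies on the Yukawa form of the potential \cite{smooth}. Narrow square wells have been studied numerically within the self-consistent Ornstein-Zernike approximation \cite{scoza}.

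\subsection{The core condition}
\label{sec:core}

Ref.~\onlinecite{RK} determines $\mathcal G$ with the help of the decoupling assumption, which conflicts with the sum rule. Calculations without that assumption failed at all but very high temperatures \cite{RKimpl}. We show that the equation itself is then defective.

Write $\tilde\chi=\gamma_0u+\tilde{\mathcal G}$. Thus $\chi$ is a radial square integrable function that is constant for $1<r<\lambda$ and zero for $r>\lambda$. The sum rule says $\tilde\chi(0)=\gamma$. The exact core condition says that the inverse Fourier transform of
\begin{equation}\label{eq:core}
\big[R(k,\rho)-\tphi(k)\,\Theta(k-Q)-\tilde\chi(k)\big]^{-1}-R(k,\rho)^{-1}
\end{equation}
vanishes for $r<1$, where $\Theta$ is the step function. The \PDE\ is still $\gamma_\tau=F''$, now with $D=R-\tphi-\tilde\chi(Q)$. Its diffusion coefficient is $\partial F/\partial\gamma$.

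\begin{proposition}\label{pr:core}
Let $\lambda>1$. For all but finitely many $\rho\in I$, the two conditions determine a unique small $\chi$ when $\beta$ and $|\gamma|$ are small. Moreover, infinitely many $Q_j$ are end points of an interval such that, for each $Q$ in it, $\partial F/\partial\gamma<0$ for all sufficiently small $\beta>0$ and $|\gamma|$.
\end{proposition}

\begin{proof}
Let $T$ be the Fourier multiplier $(\rho R)^{-2}$. It is bounded and bounded below by a positive constant, so its compression to the functions supported in the core is invertible. Hence there is exactly one radial $\psi$ that equals $1$ for $1<r<\lambda$, vanishes for $r>\lambda$, and has $T\psi=0$ for $r<1$.

The number $\tilde\psi(0)$ is analytic in $\rho\in[0,6/\pi)$. At $\rho=0$ we have $T=1$ and $\tilde\psi(0)=\frac{4\pi}3(\lambda^3-1)$. Excluding finitely many densities, we may thus assume that $\tilde\psi(0)$ is neither $0$ nor $\frac{4\pi}3\lambda^3$.

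The expression (\ref{eq:core}) is a smooth $L^2$-valued function of $(\beta,\chi)$ near $(0,0)$, since $\tilde\chi$ is controlled in both $L^2$ and $L^\infty$. Because $\tilde\psi(0)\ne0$, the linearization of the two conditions in $\chi$ is invertible. The implicit function theorem gives $\chi$, with $\partial\chi/\partial\gamma=\psi/\tilde\psi(0)$ at $\beta=\gamma=0$. Therefore
\begin{equation}\label{eq:sign}
\frac1{\phi_0}\frac{\partial F}{\partial\gamma}=\frac{u(Q)\,\partial_\gamma\tilde\chi(Q)}{D\,(D+\tphi)}\longrightarrow\frac{u(Q)\,\tilde\psi(Q)}{R^2\,\tilde\psi(0)}\qquad(\beta,\gamma\to0).
\end{equation}

The constant and the functions $\sin(Q_jr)/r$ are the radial Neumann eigenfunctions of the ball of radius $\lambda$, so they form an orthogonal basis. Suppose $\tilde\psi(Q_j)=0$ for all but finitely many $j$. Then $\psi$ is a finite combination of these functions and is analytic in the ball. It equals $1$ on the shell, hence throughout the ball, and $\tilde\psi(0)=\frac{4\pi}3\lambda^3$. This was excluded. So $\tilde\psi(Q_j)\ne0$ for infinitely many $j$, and the limit in (\ref{eq:sign}) changes sign at each such $Q_j$.
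\end{proof}

On these intervals the exact core condition yields a backward diffusion equation, already at high temperature. From now on $\mathcal G=0$.

\subsection{Solvability and the zeros of $u$}

At an interior maximum of $\gamma(Q,\cdot)$, eqs.~(\ref{eq:pde}) and (\ref{eq:mono}) give $\gamma_\tau\le H_{\rho\rho}$, and at an interior minimum $\gamma_\tau\ge H_{\rho\rho}$. The derivative is taken at fixed $\gamma$:
\begin{equation}\label{eq:Hrr}
H_{\rho\rho}=R''\Big[\frac1{D+\tphi}-\frac1D\Big]-R'^2\Big[\frac1{(D+\tphi)^2}-\frac1{D^2}\Big].
\end{equation}
So, as long as $\gamma=0$ at the ends of $I$, neither $\max\gamma$ nor $-\min\gamma$ can grow at a rate above $\sup|H_{\rho\rho}|$.

\begin{theorem}\label{th:exist}
For every $\lambda>1$ and $\beta>0$ there is exactly one solution. On each set $[Q_0,Q_\infty]\times I$ with $Q_0>0$, the function $F$ is Lipschitz and depends continuously on $\beta$ in the maximum norm. Moreover $\gamma(Q_1,\cdot)\ge-C$ with $C$ independent of $\beta$.
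\end{theorem}

We use the following standard facts on uniformly parabolic equations in divergence form \cite{LSU}. Let $A(\theta,\rho,v)$ be smooth in $(\rho,v)$ and, with these derivatives, continuous in $\theta$. Assume $c\le A_v\le C$ and $|A_\rho|\le C$. Then $v_\theta=[A(\theta,\rho,v)]''$, with H\"older continuous data on the parabolic boundary of a rectangle, has a H\"older continuous weak solution. Its H\"older norm is bounded in terms of $c$, $C$ and the data. Where $\theta>0$ and $A$ and the boundary values are smooth, $v$ is smooth up to the ends of $I$. Its derivatives there are bounded locally in terms of $\sup|v|$, $A$ and the boundary values.

\begin{proof}
\emph{Uniqueness.} For any solution, $b=-\int_0^\tau F\,d\tau$ satisfies $b''=-\gamma$, so $b_\tau$ and $b''$ are continuous. Two solutions $b_1,b_2$ agree initially and at the ends of $I$. Let $\varepsilon>0$, and suppose $b_1-b_2-\varepsilon\tau$ has a positive maximum over a compact time interval. At that point $(b_1-b_2)_\tau\ge\varepsilon$ and $\gamma_1\ge\gamma_2$. By (\ref{eq:mono}) the latter gives $(b_1-b_2)_\tau\le0$, a contradiction. Hence $b_1\le b_2$, and by symmetry $b_1=b_2$.

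\emph{Removal of the degeneracy.} Put $\theta=\int_0^\tau u^2d\tau$, $\gamma^{(1)}=\int_0^\tau\xi''d\tau$ and $v=\gamma-\gamma^{(1)}$. Since $F=\xi+u^2f$, the \PDE\ becomes
\begin{equation}\label{eq:v}
v_\theta=\big[f(Q(\theta),\rho,v+\gamma^{(1)})\big]''.
\end{equation}
The zeros of $u$ are simple, so $Q(\theta)$ is H\"older continuous, and smooth away from the zeros. The same then holds for the boundary values of $v$.

Let $K$ be a compact admissible set. By (\ref{eq:mono}) we may alter $f$ outside a neighborhood of $K$ so that the facts quoted above apply. The altered problem has a solution, and the preceding argument shows that it is unique. Consequently a solution of the original problem exists for short times, and it extends beyond any time up to which it stays in a compact admissible set.

\emph{A priori bounds.} Suppose the solution exists for $\tau<\hat\tau$, where $\hat\tau$ corresponds to a positive cut-off.

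First let $u\ne0$ at $\hat\tau$. On a short interval before $\hat\tau$ we have $|Z_\tau|\le C$. For large $M$, the function $M+C(\rho-\rho_{\min})(\rho_{\max}-\rho)$ is a supersolution of (\ref{eq:G}) that dominates the initial and boundary values of $G$. So $G$ is bounded. At an interior maximum of $p$ we have $G''\ge0$ and $p_\tau\le C$, so $p$ is bounded as well. The two bounds confine $\gamma$ to a compact admissible set.

Now let $u=0$ at $\hat\tau$, and put $t=\hat\tau-\tau$. Choose $t_0$ and $c$ such that for $0<t\le t_0$ we have $|Z|_\tau\ge2c/t^2$ on $I$, while $\gamma=0$ and $p\ge c/t$ at the ends of $I$. At an interior minimum of $p$, eq.~(\ref{eq:G}) gives $p_\tau\ge2c/t^2$. Since $p>0$ at $t=t_0$, it follows that
\[
p\ge c\,(1/t-1/t_0).
\]
For $t\le t_0/2$, therefore, $\min(D,D+\tphi)=|u|\,p$ has a positive lower bound. By (\ref{eq:Hrr}),
\[
|H_{\rho\rho}|\le\frac{|R''|}{|u|\,p}+\frac{R'^2}{(|u|\,p)^2}\le C .
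\]
Thus $\gamma$ is bounded, and $D$ and $D+\tphi$ tend to $R$. Again $\gamma$ stays in a compact admissible set. This proves existence for all $Q>0$.

On approaching $Q_1$ from above we have $u<0$. Then $\gamma=0$ and $p=|Z|$ at the ends for every $\beta$, so the constants just used are independent of $\beta$. At $t=t_0/2$ admissibility gives $\gamma>-|Z|$. Hence $\gamma(Q_1,\cdot)\ge-C$ uniformly in $\beta$. If $Q_\infty=Q_1$ this bound is trivial.

\emph{Dependence on $\beta$.} Take for $K$ the graph of the solution over $[Q_0,Q_\infty]\times I$. Solutions of the altered problem at nearby temperatures are equicontinuous, so by uniqueness they depend continuously on $\beta$. They therefore stay where $f$ is unaltered and solve the original problem.

\emph{Lipschitz bound.} Let $\vartheta$ be the distance in $\theta$ to the nearest zero of $u$; it is comparable to $|u|^3$. Rescale $\theta$ by $\vartheta$ and $\rho$ by $\sqrt\vartheta$ around the point considered. Eq.~(\ref{eq:v}) keeps its form, and the derivatives of its data are bounded independently of $\vartheta$. The local estimates give $|v'|\le C|u|^{-3/2}$ and $|v_\theta|\le C|u|^{-3}$. From $F=\xi+u^2f$ we obtain
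\[
|F'|\le C+Cu^2|v'|\le C,\qquad |F_\tau|\le C+Cu^4|v_\theta|\le C .\qedhere
\]
\end{proof}

\subsection{The region of large $f$}

By (\ref{eq:hyp}) there are $Q_*\in(0,Q_1)$ and $\alpha>0$, independent of $\beta$, such that
\begin{equation}\label{eq:S}
4\alpha/Q\le S\le C/Q,\qquad S_\tau\ge0\qquad\text{for }0<Q\le Q_* .
\end{equation}
For the \PY\ reference system we take $\alpha$ from (\ref{eq:PY}).

\begin{theorem}\label{th:small}
For every $\lambda>1$ and $\beta>0$ the following hold.

(a) At each density, $(Q_*^3-Q^3)\,e^{F}$ increases as $Q$ decreases from $Q_*$ to $0$.

(b) For $Q\le Q_*/2$ we have $c\le F\le C/Q$, $|F'|\le C/Q$ and $F''\ge-C/Q$.

(c) As $Q\to0$, $a(Q,\cdot)$ converges in $C^2(I)$ to a convex function $a(0,\cdot)$.

(d) As $Q\to0$, $QF$ converges uniformly to a function $\Psi\ge0$ that vanishes at the ends of $I$. On the open set $\Omega=\{\Psi>0\}$,
\begin{equation}\label{eq:profile}
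a''(0,\rho)=0,\qquad \Psi''(\rho)=-4\pi^2Z_{QQ}(0,\rho).
\end{equation}
If $\Omega$ is empty, then $\max_\rho F=O(\ln(1/Q))$.
\end{theorem}

On a component $(\rho_v,\rho_l)$ of $\Omega$, eq.~(\ref{eq:profile}) and $\Psi(\rho_v)=\Psi(\rho_l)=0$ determine $\Psi$. This is the counterpart of the parabolic profile found formally in refs.~\onlinecite{PPR,Caillol}. Part (c) proves the continuity of the inverse compressibility predicted there. The proof of (a) adapts the method of Aronson and B\'enilan \cite{AB}.

\begin{proof}[Proof of (a) to (c)]
(a) Let $W=F_\tau$ and $\tau_*=\tau(Q_*)$. Differentiation of (\ref{eq:F}) gives
\[
W_\tau=m\,(W''+S_\tau)+\coth(F/2)\,W^2 .
\]
At the ends of $I$ we have $W\ge0$, because $\Phi$ is increasing and $\xi=\phi_0/Z$ increases with $\tau$. Just after $\tau_*$ we have $W>-1/(\tau-\tau_*)$. A first point of equality would be interior, with $W''\ge0$ and $W_\tau\le(\tau-\tau_*)^{-2}=W^2$. But the equation gives $W_\tau>W^2$ there. Hence $W>-1/(\tau-\tau_*)$ throughout, which is (a).

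(b) At an interior minimum of $F$ we have $F_\tau>0$, and the end values increase. So $F\ge c$ and $m\ge c$. Let $F_{\rm lin}$ interpolate the end values linearly in $\rho$, so that $|\partial_\tau F_{\rm lin}|\le C/Q$. Let $\omega=(\rho-\rho_{\min})(\rho_{\max}-\rho)$. The linear operator $\mathcal L=\partial_\tau-m\,\partial_\rho^2$, with $m$ evaluated on the solution, satisfies
\[
|\mathcal L(F-F_{\rm lin})|\le Cm/Q,\qquad \mathcal L(\omega/Q)\ge2m/Q .
\]
The maximum principle, applied from $Q_*$ on, gives $|F-F_{\rm lin}|\le C\omega/Q$. So $F\le C/Q$, and $|F'|\le C/Q$ at both ends. For $Q\le Q_*/2$, part (a) gives $F''=W/m-S\ge-C/Q$. Integrating this from either end bounds $F'$ on all of $I$.

(c) By (b), $|p'|=|F'|/m\le C/Q$. On a density interval of length $\ell$, the function $p$ therefore differs from its mean by at most $C\ell/Q$. Since $p_\tau=-S-F''$, the mean changes at a rate of at most $C/(\ell Q)$. Between the cut-offs $Q$ and $Q/2$ it thus changes by at most $CQ^2/\ell$. With $\ell=Q^{3/2}$ we get
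\[
|p(Q,\rho)-p(q,\rho)|\le C\sqrt Q\qquad(Q/2\le q\le Q).
\]
Summation over dyadic cut-offs shows that $p$ converges uniformly to some $p(0,\cdot)\ge0$. By (\ref{eq:F}), $a''$ has the same limit. Finally $a$ converges uniformly because $|a_Q|\le CQ$.
\end{proof}

For (d) we need a criterion for phase separation that can be checked at a finite cut-off. Put
\[
L(Q)=\ln\Big(2+\frac{2\pi^2\phi_0}{\alpha Q^2}\Big).
\]

\begin{lemma}\label{le:par}
Let $Q_0<Q_1$ be such that $S\ge4\alpha/Q$ for $Q\le Q_0$. Suppose that for some $\rho_0\in I$ and $h>L(Q_0)+2$ the parabola $h-\alpha(\rho-\rho_0)^2/Q_0$ is at most $F(Q_0,\rho)$ on $I$ and is negative at both ends. Then there is $y>0$ with $QF\ge y-\alpha(\rho-\rho_0)^2$ for all $Q\le Q_0$.
\end{lemma}

\begin{proof}
Let $E(Q)=\int_0^QL(q)\,dq$. From $L(q)\le L(Q)+2\ln(Q/q)$ we get $E\le Q\,(L+2)$. Choose $0<y<Q_0h-E(Q_0)$ and set
\[
\uF=\big[y+E(Q)-\alpha(\rho-\rho_0)^2\big]/Q .
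\]
Then $\uF<F$ at $Q_0$ and at the ends of $I$. For $x>0$, the inequalities $x-L\le e^{x-L}-1$ and $2e^{-L}<1$ give
\[
x-L<e^{-L}(e^x-2)\le e^{-L}\phi_0\,m(x)\le\frac{\alpha Q^2}{2\pi^2}\,m(x).
\]
Wherever $\uF>0$ it follows that
\[
\uF_\tau=\frac{4\pi^2}{Q^3}(\uF-L)<\frac{2\alpha}{Q}\,m(\uF)\le m(\uF)\,(\uF''+S).
\]
As $F>0$, this excludes a first contact between $\uF$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}(d)]
For the moment define $\Omega$ as the set where $\limsup_{Q\to0}QF>0$. It contains neither end of $I$. Let $\rho_0\in\Omega$. The functions $QF$ are uniformly Lipschitz in $\rho$, so $QF\ge c$ on a fixed neighborhood of $\rho_0$ along a sequence of cut-offs tending to zero. Lemma~\ref{le:par} applies at a late member $Q_0$ of the sequence, with $h$ a small constant times $1/Q_0$. Hence $\Omega$ is open, and $p=O(e^{-c/Q})$ locally uniformly on $\Omega$. In particular $a''(0,\cdot)=0$ on $\Omega$.

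Consider
\[
J(Q,\rho)=a(Q,\rho)-a(0,\rho)=\frac1{4\pi^2}\int_0^Qq^2F(q,\rho)\,dq .
\]
By (b), the functions $J/Q^2$ are uniformly bounded and Lipschitz. They tend to zero outside $\Omega$, in particular at the end points of each component. On $\Omega$, eq.~(\ref{eq:F}) gives $J''/Q^2\to-\frac12Z_{QQ}(0,\rho)$ locally uniformly. Thus $8\pi^2J/Q^2\to\Psi$, where $\Psi$ vanishes outside $\Omega$ and solves (\ref{eq:profile}) on each component with zero end values. By strict concavity $\Psi>0$ on $\Omega$.

Fix $s>1$. By (a), $F(q)\le F(Q)+O(Q^3)$ for $Q\le q\le sQ$. Inserting this into $J(sQ)-J(Q)$ gives
\[
\liminf_{Q\to0}QF\ge\frac{3(s^2-1)}{2(s^3-1)}\,\Psi .
\]
For $s<1$ the same argument gives the reverse inequality for the upper limit. Letting $s\to1$ proves $QF\to\Psi$. The convergence is uniform by equicontinuity.

Finally let $\Omega$ be empty, and let $M$ be a strict upper bound for the end values of $F$. If $F_{\max}=\max_\rho F(Q,\rho)$ exceeds $M$, it is attained at an interior point $\rho_0$. By (b), $F\ge F_{\max}-C_1(\rho-\rho_0)^2/Q$ with a constant $C_1\ge\alpha$. The parabola of Lemma~\ref{le:par} with $h=(\alpha/C_1)(F_{\max}-M)$ is then at most $(\alpha/C_1)(F-M)$. So it lies below $F$ and is negative at the ends. Since $\Omega$ is empty, $h\le L(Q)+2$. This is the logarithmic bound.
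\end{proof}

Parts (a) and (b) imply $F_Q\le CQ^2$ and $f_Q\le C$ for small $Q$. The oscillations proposed in refs.~\onlinecite{RK,R1,R2} require exponentially large slopes of both signs, and are therefore ruled out for this equation. Steep rises of $f$ are not excluded, but the next result shows that they need not be resolved.

\subsection{The discretization error}

\begin{theorem}\label{th:error}
Let $\Delta=\Delta\rho+\sqrt{\Delta Q}$. For every $\lambda>1$ and $\beta>0$, and with no relation required between the step sizes,
\[
\max_{n,i}|B^n_i-b(q_n,\rho_i)|\le C\Delta,\qquad \max_i|B_i^N-b(0,\rho_i)|\le C\Delta .
\]
\end{theorem}

The stability argument is the usual one for monotone schemes \cite{BS}. What has to be shown in addition is that the residuals remain summable as $F$ diverges.

\begin{proof}
Let $\hat F^n_i$ be the value that (\ref{eq:scheme}) assigns to $F_i^n$ when $B^n$ is replaced by the exact $b(q_n,\cdot)$. In that case $D_i^n$ is exactly the average $\bar D_i$. As $F$ is a monotone function of $D$, the value $\hat F_i^n$ lies between the extremes of $F(q_n,\cdot)$ on $[\rho_{i-1},\rho_{i+1}]$. Theorems~\ref{th:exist} and \ref{th:small}(b) then give
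\begin{equation}\label{eq:space}
|\hat F_i^n-F(q_n,\rho_i)|\le C\Delta\rho/q_n .
\end{equation}
The error $e^n_i=B^n_i-b(q_n,\rho_i)$ obeys
\[
e_i^n=e_i^{n-1}-\Delta\tau_n(F_i^n-\hat F_i^n)+r_i^n,\qquad r_i^n=\int_{\tau_{n-1}}^{\tau_n}\big(F(\cdot,\rho_i)-\hat F_i^n\big)\,d\tau .
\]
At an interior maximum of $e^n$ we have $\delta^2e^n_i\le0$, and so $F_i^n\ge\hat F_i^n$ by (\ref{eq:mono}). At an interior minimum the reverse holds, and at the ends $F_i^n=\hat F_i^n$. Therefore all errors are bounded by $\sum_n\max_i|r_i^n|$.

Since $q_{n-1}\le2q_n$, we have $\Delta\tau_n\le q_n^2\Delta Q$. So (\ref{eq:space}) contributes $O(\Delta\rho)$ to the sum. It remains to estimate the variation of $F$ within each step. Steps with $q_{n-1}>Q_*/2$ contribute $O(\Delta Q)$, by the Lipschitz bound of Theorem~\ref{th:exist}.

For the other steps let $X=F+\ln(Q_*^3-Q^3)$, $Y_n=X(q_n,\cdot)-X(q_{n-1},\cdot)$ and $s_n=\max_\rho Y_n$. By Theorem~\ref{th:small}(a), $Y_n\ge0$, and $F$ varies by at most $s_n+C\Delta Q$ during the step. Both $Y_n$ and $|Y_n'|$ are at most $C/q_n$. Hence $Y_n\ge s_n/2$ on an interval of length $c\,q_ns_n$, and
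\[
q_ns_n^2\le C\int_IY_n\,d\rho .
\]
Summation by parts and $|X|\le C/Q$ give $\sum_nq_n^3Y_n\le C$ at each density. Thus $\sum_nq_n^4s_n^2\le C$, and
\[
\sum_n\Delta\tau_ns_n\le\Delta Q\,\sqrt N\,\Big(\sum_nq_n^4s_n^2\Big)^{1/2}\le C\sqrt{\Delta Q}.
\]
This proves the first estimate. The second follows from $|b(q_N,\cdot)-b(0,\cdot)|\le C\Delta Q^2$.
\end{proof}

By Theorem~\ref{th:small}(c), second differences of $B^N$ over a spacing $\ell$ converge uniformly to $b''(0,\cdot)$ if $\ell\to0$ and $\Delta/\ell^2\to0$. By part (d), $8\pi^2(B^n-B^N)/q_n^2$ converges uniformly to $\Psi$ if $q_n\to0$ and $\Delta/q_n^2\to0$. So the scheme also delivers the inverse compressibility and the function whose positivity marks the two-phase region.

\subsection{The critical point}

We call an isotherm \emph{supercritical} if $a''(0,\cdot)>0$ on $I$, \emph{subcritical} if $\Omega$ is not empty, and \emph{critical} otherwise. By Theorem~\ref{th:small}, $\max_\rho F$ is bounded in the first case and of order $1/Q$ in the second. On a critical isotherm it diverges at most logarithmically, and the compressibility is infinite at some density $\rho_c$. This density is interior, since $F$ is bounded at the ends of $I$.

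\begin{theorem}\label{th:crit}
(a) For every $\lambda>1$ the supercritical and the subcritical values of $\beta$ form open sets. The first contains all small $\beta$ and the second all large $\beta$. Hence a critical isotherm lies between any two of opposite type, and there is a critical $\beta_c\in(0,\infty)$ below which every $\beta$ is supercritical.

(b) Let $r_0=\min_IR(0,\rho)$, and assume $r_0<\xi_*R(0,\rho)$ at both ends of $I$. If $\lambda\to\infty$ with $Q_\infty$ bounded, then $\frac{4\pi}3\lambda^3\beta_c$ tends to the van der Waals value $r_0$.
\end{theorem}

We need one more lower bound. Put $\nu=Q_1\sup|R''|/(4\alpha)$. This number is independent of $\beta$ and of order $\lambda^{-3}$. By (\ref{eq:PY}), $Z''\le\nu S$ for $Q<Q_1$.

\begin{lemma}\label{le:low}
Let $z$ be a number such that $\gamma(Q_1,\cdot)>z-\phi_0$ on $I$, and $P(F)-\nu F\le Z-z$ at the ends of $I$ for all $Q<Q_1$. Then $F\ge(z-Z)/\nu$ on $(0,Q_1)\times I$.
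\end{lemma}

\begin{proof}
The map $x\mapsto P(x)-\nu x$ is a convex decreasing bijection from $(0,\infty)$ to $\mathbb R$, so its inverse is convex and decreasing. Define $\uF$ by $P(\uF)-\nu\uF=Z-z$. With $m=m(\uF)$ and $\mu=m/(1+\nu m)$ we have $\uF_\tau=\mu S$ and $\uF''\ge-\mu Z''$. Hence
\[
m\,(\uF''+S)-\uF_\tau\ge m\mu\,(\nu S-Z'')\ge0,
\]
and $\uF$ is a subsolution of (\ref{eq:F}). By assumption $\uF\le F$ at the ends. Just below $Q_1$ we have $P(F)=Z-\phi_0-\gamma<Z-z<P(\uF)$, so $\uF<F$ there. The comparison principle gives $F\ge\uF$, and $\uF>(z-Z)/\nu$ because $P>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
\emph{Openness.} Let $\beta$ be supercritical, and write $\min p(0,\cdot)=3d>0$. Choose $Q_0\le Q_*$ with $p(Q_0,\cdot)>2d$ and $\int_0^{Q_0}\max_\rho Z_Q\,dQ<d$. By Theorem~\ref{th:exist}, $p(Q_0,\cdot)>2d$ also holds at nearby temperatures. The end values of $p$ then exceed $2d$ as well, because they decrease toward limits that are continuous in $\beta$. At an interior minimum $p_\tau\ge-S$. Hence $p>d$ for all $Q\le Q_0$, and the nearby isotherms are supercritical.

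Let $\beta$ be subcritical and $\Psi(\rho_0)>0$. For small $y>0$, the parabola $y-\alpha(\rho-\rho_0)^2$ lies strictly below $\Psi$ on $I$. For small $Q_0$ it then lies strictly below $Q_0F(Q_0,\cdot)$, and $y/Q_0>L(Q_0)+2$. Both inequalities persist at nearby temperatures, and Lemma~\ref{le:par} applies.

\emph{High temperature.} Suppose that $R-|\tphi|\ge2d$ on $I$ and $\xi\le\xi_*$ at its ends, for all cut-offs above some value. As long as $|\gamma|\le d$, both $D$ and $D+\tphi$ are at least $d$. Eq.~(\ref{eq:Hrr}) then gives $|H_{\rho\rho}|\le C_d|\tphi|$, with $C_d$ depending only on $d$ and $I$. Down to that value of the cut-off, therefore,
\begin{equation}\label{eq:pert}
|\gamma|\le C_d\,\phi_0\int|u|\,d\tau\quad\text{and}\quad D\ge d,
\end{equation}
provided the bound on $|\gamma|$ is less than $d$. For small $\beta$ this applies down to $Q=0$, and the isotherm is supercritical.

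\emph{Low temperature.} For $Q<Q_1$ we have $F\ge\xi=\phi_0/Z$ at the ends of $I$. Using $e^\xi-1\ge\xi+\xi^2/2$ we find there
\[
P(F)-\nu F\le Z-\frac{\phi_0}{2+\xi}-\nu\xi\le Z-z,\qquad z=2\sqrt{\nu\phi_0}-2\nu .
\]
For large $\beta$, Theorem~\ref{th:exist} gives $\gamma(Q_1,\cdot)\ge-C>z-\phi_0$. By Lemma~\ref{le:low}, $F\ge c\sqrt{\phi_0}$ on $I$ at the cut-off $Q_0=\phi_0^{-1/4}$, with $c$ independent of $\beta$. Let $\rho_0$ be the midpoint of $I$ and $h=L(Q_0)+3=O(\ln\phi_0)$. For large $\beta$ the parabola of Lemma~\ref{le:par} lies below $F$ and is negative at the ends. The isotherm is thus subcritical.

An interval cannot be the union of two disjoint non-empty open sets, so a critical isotherm lies between any two of opposite type. The infimum $\beta_c$ of the values that are not supercritical is positive and finite, and it belongs to neither open set. This proves (a).

\emph{Wide wells.} Fix a small $\delta>0$ and let $\phi_0\le(1+2\delta)r_0\le2r_0$. Choose $q>0$ with $R\ge\frac23r_0$ for $Q\le q$. We have $|u|<\frac16$ for $Q\ge Q_1$, and $u\to0$ uniformly on $Q\ge q$ as $\lambda\to\infty$. So $|\xi|\le\frac12$ for $Q\ge Q_1$ once $\lambda$ is large. For $Q<Q_1$, eq.~(\ref{eq:PY}) gives $\xi=\phi_0/Z\le\phi_0/R(0,\rho)$. For small $\delta$ it follows that $\xi\le\xi_*$, and hence $\gamma=0$, at the ends for all $Q$. Also $\int|u|\,d\tau=O(\lambda^{-2})$, since $|U(x)|\le C/x^2$.

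If $\phi_0\le(1-\delta)r_0$, then $R-|\tphi|\ge\delta\inf R$ for all $Q$. By (\ref{eq:pert}), all these isotherms are supercritical for large $\lambda$.

If $\phi_0=(1+2\delta)r_0$, then (\ref{eq:pert}) gives $\gamma(Q_1,\cdot)=O(\lambda^{-2})$. At the ends $P(F)=Z-\phi_0$, so Lemma~\ref{le:low} applies with $z=(1+\delta)r_0$. Let $\rho_0$ minimize $R(0,\cdot)$; by assumption it is interior. Let $Q_0=k/\lambda$ with $k>0$ small and fixed. Then $Z(Q_0,\rho)\to R(0,\rho)/U(k)$, so $F(Q_0,\cdot)\ge c\lambda^3$ on a fixed neighborhood of $\rho_0$, with $c$ independent of $\lambda$. On the other hand $L(Q_0)$ does not depend on $\lambda$, and $\alpha/Q_0\to\infty$. Lemma~\ref{le:par} with $h=L(Q_0)+3$ shows that the isotherm is subcritical for large $\lambda$. Letting $\delta\to0$ proves (b).
\end{proof}

\section{Conclusion}
\label{sec:end}

For the closure without core condition, sharp cut-off \HRT\ has a unique solution and a critical point for square wells of every range. Each isotherm, whether above, at or below the critical temperature, can be computed by the scheme (\ref{eq:scheme}) with an error that vanishes as a power of the step sizes. Steps of order $e^{-f}$ are never needed, and the oscillations that seemed to call for them do not exist. The exact core condition, by contrast, is a real obstacle within this closure, since it reverses the direction of diffusion.

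These results have definite limits. They concern the \HRT\ equation and not its accuracy for the real fluid. No numerical values are reported, and the constants in the error bound have not been evaluated. We have assumed $\rho_{\min}>0$, and we have not treated the coupled system in which ref.~\onlinecite{RK} evolves $\mathcal G$ under the decoupling assumption. Uniqueness of the critical temperature and density is not proved. Finally, the low temperature part of Theorem~\ref{th:crit}(a) uses the boundary inequality $\Phi(\xi)\ge\xi$. Theorem~\ref{th:crit}(b) shows that for wide wells the critical temperature is insensitive to the boundaries to leading order. For narrow wells this should still be checked by varying $I$ and $\Phi$.

\end{document}
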